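\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\JJ}{\mathbb J}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MV}{\mathrm{MV}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
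\DeclareMathOperator{\dft}{def}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity and irreducible components]{Convexity and irreducible components of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chen-Zhu conjecture for every connected reductive group over a finite field, and in particular for Weil restrictions of $\GL_n$. The choice of a Frobenius-fixed point in a Bruhat-Tits building turns an irreducible component of an affine Deligne-Lusztig variety into a Mirkovi\'c-Vilonen cycle. The choices made in this construction, and in its inverse, range over convex sets. This forces it to be a canonical bijection on orbits of components.
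\end{abstract}

\maketitle

\section*{Introduction}
An affine Deligne-Lusztig variety usually has infinitely many irreducible components, but they fall into finitely many orbits under a twisted centralizer. Miaofen Chen and Xinwen Zhu predicted that these orbits correspond to Mirkovi\'c-Vilonen cycles. Their conjecture is now a theorem, whose known proofs pass through a chain of reductions to special cases. The purpose of this note is to prove it directly.

\

We begin with the notation. Let $\kk$ be an algebraic closure of $\FF_q$, put $\co=\kk[[t]]$ and $L=\kk((t))$, and let $\s$ be the automorphism of $L$ raising coefficients to the $q$-th power. Take a connected reductive group $G$ over $\FF_q$, with a Borel subgroup $B=TU$ and a maximal torus $T$ defined over $\FF_q$. Write $Y=X_*(T)$, $Y_\s=Y/(1-\s)Y$, and $2\rho$ for the sum of the positive roots. For $v,v'\in Y_\RR$, the $\s$-average of $v$ is denoted by $v^\diamond$, and $v\le v'$ means that $v'-v$ lies in the cone spanned by the positive coroots.

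Put $K=G(\co)$ and $\Gr=G(L)/K$. For $\la\in Y$ and dominant $\mu\in Y$, put $S^\la=U(L)t^\la K/K$ and $\Gr_\mu=Kt^\mu K/K$. Given $\g\in G(L)$, the group $\JJ_\g=\{g\in G(L);\ g^{-1}\g\s(g)=\g\}$ acts on the affine Deligne-Lusztig variety
$$X_\mu(\g)=\{gK\in\Gr;\ g^{-1}\g\s(g)\in Kt^\mu K\}.$$
Let $\nu=\nu_G(\g)$ be the dominant Newton point of $\g$ and $\kappa_G(\g)\in\pi_1(G)_\s$ its Kottwitz point. Following \cite[\S 2.1]{HV}, let $\la_G(\g)$ be the largest $\la\in Y_\s$ with $\kappa_G(t^\la)=\kappa_G(\g)$ and $\la^\diamond\le\nu$. We set
$$\delta=\pair{\rho,\mu+\la_G(\g)}.$$

Two dimension theorems form the background of the conjecture.

(I) The variety $S^\la\cap\Gr_\mu$ is empty or of pure dimension $\pair{\rho,\mu+\la}$. Its irreducible components index a basis of the $\la$-weight space of the irreducible representation $V_\mu$ of the dual group with highest weight $\mu$; see \cite{MV}, \cite{NP}. We call their closures in $\Gr_\mu$ the \emph{Mirkovi\'c-Vilonen cycles of weight $\la$}.

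(II) The scheme $X_\mu(\g)$ is locally of finite type, and each of its irreducible components has dimension $\delta-\pair{2\rho,\nu}$; see \cite{GHKR}, \cite{V}, \cite{H1}, \cite{HaV} and \cite[Lemma 1.1, Theorem 3.4]{HV}.\footnote{The dimension is usually written as $\pair{\rho,\mu-\nu}-\frac12\dft_G(\g)$. The two expressions agree because $\dft_G(\g)=\pair{2\rho,\nu-\la_G(\g)}$; see \cite[\S 1.9]{Ko2}, \cite[\S 3]{H2}, \cite[\S 3]{S}. For $G=\Res_{\FF_{q^d}/\FF_q}\GL_n$, view $\nu$ in $Y_\s\otimes\QQ=\QQ^n$. The right side is then twice the sum of the fractional parts of the numbers $\nu_1+\dots+\nu_i$, so a simple isocrystal of rank $r$ contributes $r-1$ to each side.}

Let $\MV_\mu(\g)$ be the set of Mirkovi\'c-Vilonen cycles whose weight lifts $\la_G(\g)$. It indexes a basis of the sum $V_\mu(\la_G(\g))$ of the corresponding weight spaces. We write $\Irr$ for the set of irreducible components.

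\begin{conj}[Chen, Zhu]\label{conj}
The sets $\JJ_\g\backslash\Irr X_\mu(\g)$ and $\MV_\mu(\g)$ are in natural bijection. Hence
$$|\JJ_\g\backslash\Irr X_\mu(\g)|=\dim V_\mu(\la_G(\g)).$$
\end{conj}

Xiao and Zhu \cite{XZ} settled the case of unramified $\g$. Hamacher and Viehmann \cite{HV} settled the case of minuscule $\mu$ and superbasic $\g$, using the bijectivity of the sweep map on rational Dyck paths. Nie \cite{N1} deduced from their theorem the case $G=\Res_{\FF_{q^d}/\FF_q}\GL_n$, by means of convolution morphisms and a stratification by semi-modules. The general case is due to Nie \cite{N2}, who also uses crystals, and to Zhou and Zhu \cite{ZZ}, who use twisted orbital integrals and rely on Nie's work in type $A$. We reprove the conjecture without any of these results.

\begin{thm}[=Corollary \ref{final}]\label{main}
Conjecture \ref{conj} is true for all $G$, $\mu$ and $\g$. In particular, it is true for $G=\Res_{\FF_{q^d}/\FF_q}\GL_n$.
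\end{thm}

Here is the argument for basic $\g$. Pick a point $y$ of the building fixed by $\g\s$. Represent the general points $gK$ of a component $\bc$ by those $g$ for which $g^{-1}y$ lies in the antidominant chamber. By Lang's theorem and a dimension count, the points $g^{-1}\g\s(g)K$ are dense in a Mirkovi\'c-Vilonen cycle $Z$. This cycle is locally constant in $y$, so it is independent of $y$, and therefore depends only on the orbit $\JJ_\g\bc$. Conversely, a cycle $Z$ defines a non-expanding self-map of the antidominant chamber. Each fixed point of this map produces one orbit of components, again in a locally constant way. The fixed points form a convex set, which is non-empty by Brouwer's theorem. So $Z$ comes from exactly one orbit.

\begin{rmk}
Several ingredients have precedents. The formula for $Z$ is modelled on \cite[Theorem 0.5]{N2}, where an Iwahori subgroup of a Levi subgroup in which $\g$ is superbasic plays the role of the stabilizer of $y$. It is also close to the construction in \cite{XZ}, which realizes components of convolution fibers as Mirkovi\'c-Vilonen cycles (cf.\ \cite{A}). Lang maps are used much as in our \S\ref{lang} in \cite[\S 5]{GHKR}, \cite[\S 5]{HV} and \cite{N2}. The study of $\g\s$ as an isometry of the building is the subject of \cite{CN}. The idea of applying convexity and Brouwer's theorem to non-expanding self-maps of a Weyl chamber comes from the work of McCammond, Thomas and Williams \cite{MTW} on parking functions. What we add is to attach such a map to a cycle, and to let the base points move on both sides of the correspondence.
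\end{rmk}

\section{Self-maps of the antidominant chamber}\label{fold}
In this section we attach a convex set to each irreducible subvariety of $\Gr_\mu$, and decide when it is empty. Varieties are identified with their sets of $\kk$-points.

\subsection{}\label{levi}
Let $M$ be the centralizer of $\nu$, and $P=MN\supseteq B$ the associated parabolic subgroup. By \cite{Ko1} we may assume that $\g$ is a basic element of $M(L)$ with Newton point $\nu$. Then $\JJ_\g\subseteq M(L)$, and every basic element of $M(L)$ with Kottwitz point $\kappa_M(\g)$ has the form
$$\g_h:=h^{-1}\g\s(h),\qquad h\in M(L).$$
The Iwasawa decomposition gives $\Gr=P(L)/P(\co)$ as sets. \emph{From now on, in writing a point of $\Gr$ as $gK$ we take $g\in P(L)$.} Let $\eta:P(L)\to M(L)\to\pi_1(M)$ be the Kottwitz homomorphism. It is trivial on $P(\co)$ and on $U(L)$, and it induces $\kappa_M$.

Put $\Lambda=\{\la\in Y;\ \kappa_M(t^\la)=\kappa_M(\g),\ \la^\diamond\le\nu\}$. By \cite[\S 2.1]{HV} we have $\la_G(\g)=\la_M(\g)$. Thus $\Lambda$ contains all lifts of $\la_G(\g)$, and
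\begin{equation}\label{top}
\pair{\rho,\mu+\la}\le\delta\ \text{ for }\la\in\Lambda,\text{ with equality exactly for the lifts of }\la_G(\g).
\end{equation}

\subsection{}\label{building}
Let $\cb$ be the reduced building of $M$ over $L$, with a metric invariant under $M(L)$ and $\s$. We let $P(L)$ act on it through $M(L)$. The apartment of $T$ is $\ca=Y_\RR/V$, where $V$ is spanned by the central cocharacters of $M$. Its origin is fixed by $M(\co)$, and $t^\la$ acts on it as the translation by $\la$. We order $\ca$ by the positive coroots of $M$. If $\kappa_M(t^\la)=\kappa_M(\g)$, then $\la\in\Lambda$ if and only if $\la^\diamond\le0$ in $\ca$. Let
$$\cc=\{z\in\ca;\ \pair{\al,z}\le0\text{ for all simple roots $\al$ of }M\}.$$
This is a $\s$-stable union of closed facets. For $y\in\cb$ put
$$Q_y=\{x\in P(L);\ xy=y,\ \eta(x)=0\}.$$
Write $y\preceq y'$ if $y$ lies in the closure of the facet of $y'$. For given $y$, this holds for all $y'$ near $y$. We use the following standard facts; see \cite{BT}, \cite{HR}.

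(a) Each $M(\co)$-orbit in $\cb$ meets $\cc$ exactly once. The resulting map $\pi:\cb\to\cc$ commutes with $\s$. It is non-expanding, that is, it does not increase distances: it is the retraction onto $\ca$ centered at an alcove adjacent to the origin, followed by the folding of $\ca$ onto $\cc$.

(b) The group $Q_y$ is the product of $N(L)$ and the parahoric subgroup of $M(L)$ at $y$. Hence $Q_{y'}\subseteq Q_y$ if $y\preceq y'$. For $z\in\cc$, the group $Q_z\cap K$ is generated by $T(\co)$ and subgroups of the form $U_\al(t^i\co)$, so it is connected.

(c) An element $g\in M(L)$ is basic if and only if $g\s$ fixes a point of $\cb$. Indeed, after $\s$-conjugation we have $(g\s)^s=t^{s\nu_M(g)}\s^s$ for sufficiently divisible $s$. So $g$ is basic exactly when $g\s$ has bounded orbits, and the Bruhat-Tits fixed point theorem applies. In particular, the set $\cb^{\g\s}$ of points fixed by $\g\s$ is non-empty. It is convex because geodesics are unique.

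The $Q_y$-orbits in $\Gr$ are the inverse images of the parahoric orbits in $M(L)/M(\co)$. They cut any irreducible subvariety $Z\subseteq\Gr$ of finite type into finitely many locally closed pieces. So exactly one of them meets $Z$ in a dense subset, which is then open in $Z$. We call it the \emph{generic $Q_y$-orbit} of $Z$. Likewise, there is a unique $\la(Z)\in Y$ such that $Z\cap S^{\la(Z)}$ is open and dense in $Z$.

\subsection{}
For $\GL_n$, the map $\pi$ records elementary divisors, and these are computed by minors. We recall the corresponding formula for $M$.

For each simple root $\al$ of $M$, choose a multiple $\om=\om_\al$ of the corresponding fundamental weight which lies in the root lattice of $M$ and satisfies $\pair{\om,\al^\vee}\ge2$. Then $\om-\al$ is $M$-dominant. Moreover, $v\le v'$ in $\ca$ if and only if $\pair{\om_\al,v}\le\pair{\om_\al,v'}$ for all $\al$.

Let $E=\oplus_\chi E_\chi$ be the Weyl module of $M$ over $\kk$ with highest weight $\om$. The line $E_\om$ is fixed pointwise by $U\cap M$. For every other weight $\chi$, the difference $\om-\al-\chi$ is a sum of positive roots of $M$. For $m\in P(L)$, acting through $M(L)$, let $\val_\chi(m)$ be the largest $i$ such that $mE_\chi\subseteq E\otimes t^i\co$.

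\begin{lem}\label{minors}
For $m\in P(L)$ and $v\in\ca$ we have
$$\pair{\om,\pi(mv)}=\min_\chi\,\bigl(\val_\chi(m)+\pair{\chi,v}\bigr).$$
\end{lem}
\begin{proof}
The building is the quotient of $M(L)\times\ca$ by two kinds of relations: $(mn,v)\sim(m,nv)$ for $n$ normalizing $T$, and $(mU_\beta(a),v)\sim(m,v)$ for roots $\beta$ and $a\in L$ with $\val(a)\ge\pair{\beta,v}$. The right side respects the first kind, as $n$ is the product of some $t^\la$ and an element of $M(\co)$ permuting the weight spaces. It respects the second kind, since $U_\beta(\pm a)E_\chi\subseteq\sum_{i\ge0}a^iE_{\chi+i\beta}$ shows that multiplying $m$ on the right by $U_\beta(\pm a)$ cannot decrease it. So both sides depend only on the point $mv$, and in fact only on its $M(\co)$-orbit. We may therefore take $m=1$ and $v\in\cc$, where both sides equal $\pair{\om,v}$.
\end{proof}

\subsection{}
For $gK\in\Gr$ define a non-expanding map
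$$f_g:\cc\to\cc,\qquad f_g(z)=\pi\bigl((g\s)^{-1}z\bigr)=\s^{-1}\pi(g^{-1}z).$$
The value $f_g(z)$ depends only on the $Q_z$-orbit of $gK$. For an irreducible locally closed subset $Z\subseteq\Gr_\mu$, we can thus define $f_Z(z)=f_g(z)$, where $gK$ is any point of the generic $Q_z$-orbit of $Z$. Put
$$\Fix(Z)=\{z\in\cc;\ f_Z(z)=z\}.$$

\begin{prop}\label{convex}
The set $\Fix(Z)$ is convex. It is non-empty if and only if $\la(Z)^\diamond\le0$ in $\ca$.
\end{prop}
\begin{proof}
Two dense open subsets of $Z$ meet, so on any two points of $\cc$ the map $f_Z$ agrees with a single $f_g$. Hence $f_Z$ is non-expanding. If $z$ lies on the segment between two fixed points $z_1,z_2$, the inequalities $|f_Z(z)-z_i|\le|z-z_i|$ force $f_Z(z)=z$. This proves convexity.

Write $\la=\la(Z)$. As $P(L)\cap Kt^\mu K$ is bounded, there is a constant $c$ such that $\val_\chi(g^{-1})\ge-c$ for all $g$ in this set and all $\al,\chi$. For each $z\in\cc$ we can compute $f_Z(z)$ from a point $gK\in Z$ with $g\in U(L)t^\la$. Then $\val_\om(g^{-1})=-\pair{\om,\la}$. Also $\pair{\chi,z}\ge\pair{\om-\al,z}$ for $\chi\neq\om$, because $z$ is antidominant. Lemma \ref{minors} now gives, for each $\al$ and $\om=\om_\al$,
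\begin{equation}\label{ineq}
\min\{\pair{\om,z-\la},\ \pair{\om-\al,z}-c\}\ \le\ \pair{\om,\s f_Z(z)}\ \le\ \pair{\om,z-\la}.
\end{equation}
If $f_Z(z)=z$, the upper bound says that $\la\le z-\s z$. Averaging over $\s$ gives $\la^\diamond\le0$.

Conversely, suppose $\la^\diamond\le0$. Choose $p\in\ca$ with $p-\s p=\la-\la^\diamond$. After subtracting from $p$ a large multiple of the sum of the positive coroots of $M$, we have $p\in\cc$ and $\pair{\om-\al,p}-c\ge\pair{\om,p-\la}$ for all $\al$. The set $\Delta=\{z\in\cc;\ z\ge p\}$ is convex and contains $p$. It is compact, since $z\le0$ on $\cc$. For $z\in\Delta$, both terms of the minimum in \eqref{ineq} are at least $\pair{\om,p-\la}$, because $\om$ and $\om-\al$ are dominant. Therefore
$$\s f_Z(z)\ge p-\la=\s p-\la^\diamond\ge\s p.$$
So $f_Z$ maps $\Delta$ to itself, and it has a fixed point by Brouwer's theorem.
\end{proof}

\section{Decomposition by parahoric orbits}\label{lang}
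We now cut $X_\mu(\g)$ into pieces, and use Lang's theorem to compare each piece with a subvariety of $\Gr_\mu$.

\

A \emph{chart} is a pair $(z,h)\in\cc\times M(L)$ with $hz\in\cb^{\g\s}$, or equivalently with $\g_h\s z=z$. To a chart we attach
$$X(z,h)=X_\mu(\g)\cap hQ_zK/K,\qquad R(z,h)=\Gr_\mu\cap Q_z\g_hK/K.$$
For a subset $D\subseteq X(z,h)$ we put
$$\Theta_{z,h}(D)=\{g^{-1}\g\s(g)K;\ g\in hQ_z,\ gK\in D\}.$$
Note that $hQ_z=Q_{hz}h$. If $j\in\JJ_\g$, then $(z,jh)$ is also a chart, and
\begin{equation}\label{equivariant}
X(z,jh)=jX(z,h),\qquad \Theta_{z,jh}(jD)=\Theta_{z,h}(D).
\end{equation}

\begin{prop}\label{transfer}
Let $(z,h)$ be a chart.

(1) We have $\{g^{-1}\g\s(g);\ g\in hQ_z\}=Q_z\g_h$.

(2) The map $\Theta_{z,h}$ induces a bijection
$$(\JJ_\g\cap Q_{hz})\backslash\Irr X(z,h)\overset\sim\longrightarrow\Irr R(z,h),$$
which raises dimensions by $\pair{2\rho,\nu}$.
\end{prop}
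\begin{proof}
Replacing $\g$ by $\g_h$, we may assume $h=1$. Then $\theta(x)=\g\s(x)\g^{-1}$ is an automorphism of the group $Q=Q_z$, with fixed points $\JJ_\g\cap Q$. Let $\cl(x)=x^{-1}\theta(x)$, so that $x^{-1}\g\s(x)=\cl(x)\g$.

\

Step 1: we exhaust $Q$ by bounded subgroups $H$ with $\theta(H)\subseteq H$. (If $\g$ is basic in $G(L)$, then simply $H=Q$.)

Embed the extended building $\cb\times V$ of $M$ in that of $G$. On $V$, the element $\g\s$ acts by $u\mapsto\s u+u_0$ with $u_0^\diamond=\nu$. As $u_0-\nu\in(1-\s)V$, the point $z$ has a lift $v\in Y_\RR$ with $\g\s v=v+\nu$. For $r\in\ZZ_{\ge0}$, let $H_r$ be the product of the Moy-Prasad subgroup $M(L)_{z,r}$ (see \cite{MP}) and the group
$$N(L)\cap G(L)_{v,r}=\prod_{\al\text{ a root of }N}U_\al\bigl(t^{\lceil\pair{\al,v}\rceil+r}\co\bigr).$$
The $H_r$ are connected, and they form a basis of open normal subgroups of $H:=H_0$. Applying $\theta$ replaces $v$ by $v+\nu$. Since $\pair{\al,\nu}>0$ for the roots of $N$, we get $\theta(H_r)\subseteq H_r$. The codimension of $\theta(H)$ in $H$ is the colength, in the lattice of $\Lie N(L)$ attached to $v$, of the image of this lattice under $\Ad(\g)\s$. Thus
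\begin{equation}\label{index}
\dim H/\theta(H)=\val\det\bigl(\Ad(\g)\,|\,\Lie N(L)\bigr)=\pair{2\rho,\nu}.
\end{equation}
Replacing $v$ by $v-i\nu$ with $i\gg0$, we can make $H$ contain any given bounded subset of $Q$.

\

Step 2: we apply Lang's theorem.

On each connected algebraic group $H_r/H_{r'}$ with $r\le r'$, the map $\theta$ induces an endomorphism with zero differential. So all orbits of $\theta$-conjugation are open, and there is only one. Hence $\cl$ induces a finite Galois covering of $H_r/H_{r'}$ by itself, with group $(H_r/H_{r'})^\theta$ acting on the left. In the limit over $r'$ we get $\cl(H_r)=H_r$. Taking $r=0$ and enlarging $H$ proves (1). It also follows that $\JJ_\g\cap H$ maps onto $(H/H_r)^\theta$: if $\cl(x)\in H_r$, then $\cl(x)=\cl(x')$ for some $x'\in H_r$, and $x(x')^{-1}\in\JJ_\g$.

\

Step 3: we compare components.

The stabilizers in $Q$ of the points $K$ and $\g K$ are the connected groups $\Gamma=Q\cap K$ and $\theta(\Gamma)$. Take $H$ so large that it contains $\Gamma$ and all $x\in Q$ with $x\g\in Kt^\mu K$. Then $\theta(\Gamma)\subseteq H$ and $R(z,1)\subseteq H\g K/K$. Take $r$ with $H_r\subseteq\Gamma\cap\theta(\Gamma)$, and consider
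$$HK/K\overset{a}\longleftarrow H/H_r\overset{\cl}\longrightarrow H/H_r\overset{a'}\longrightarrow H\g K/K,$$
where $a(x)=xK$ and $a'(x)=x\g K$. Put $X_H=X_\mu(\g)\cap HK/K$. By definition,
$$a^{-1}(X_H)=(a'\circ\cl)^{-1}(R(z,1)),\qquad \Theta_{z,1}(D)=a'(\cl(a^{-1}(D)))\ \text{ for }D\subseteq X_H.$$
The orbit maps $a$ and $a'$ are flat and surjective, with irreducible fibers $\Gamma/H_r$ and $\theta(\Gamma)/H_r$. So pulling back a subvariety along either of them is bijective on irreducible components. Together with Step 2, this shows that $\Theta_{z,1}$ induces a bijection $(\JJ_\g\cap H)\backslash\Irr X_H\to\Irr R(z,1)$. It raises dimensions by
$$\dim H/\theta(\Gamma)-\dim H/\Gamma=\dim H/\theta(\Gamma)-\dim\theta(H)/\theta(\Gamma)=\pair{2\rho,\nu},$$
where we used \eqref{index}.

Finally, let $H$ grow. An irreducible component of $X(z,1)$ is bounded, so it is a component of $X_H$ for all large $H$. This gives all of (2) except surjectivity. Surjectivity holds because each component of $X_H$ lies in a component of $X(z,1)$, and $\Theta_{z,1}$ preserves inclusions.
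\end{proof}

\begin{lem}\label{bound}
For every chart, $\dim R(z,h)\le\delta$. The closure in $\Gr_\mu$ of any $\delta$-dimensional irreducible component of $R(z,h)$ belongs to $\MV_\mu(\g)$.
\end{lem}
\begin{proof}
Let $Z\in\Irr R(z,h)$ and $\la=\la(Z)$. Since $Z\subseteq Q_z\g_hK/K$, we have $\eta(t^\la)=\eta(\g_h)$ and $f_Z(z)=f_{\g_h}(z)=z$. The first equality gives $\kappa_M(t^\la)=\kappa_M(\g)$. The second gives $\la^\diamond\le0$ in $\ca$, by Proposition \ref{convex}. So $\la\in\Lambda$, and (I) and \eqref{top} yield
$$\dim Z=\dim(Z\cap S^\la)\le\pair{\rho,\mu+\la}\le\delta.$$
If $\dim Z=\delta$, then $\la$ lifts $\la_G(\g)$ and $Z\cap S^\la$ is dense in a component of $S^\la\cap\Gr_\mu$.
\end{proof}

\section{Components and Mirkovi\'c-Vilonen cycles}\label{irr}
It remains to glue the bijections of Proposition \ref{transfer}.

\subsection{}
Let $\bc\in\Irr X_\mu(\g)$, and let $(z,h)$ be a chart such that $D=\bc\cap X(z,h)$ is dense in $\bc$. Then $D\in\Irr X(z,h)$. By (II) and Proposition \ref{transfer}, the set $\Theta_{z,h}(D)$ is a $\delta$-dimensional component of $R(z,h)$. By Lemma \ref{bound}, its closure $Z$ in $\Gr_\mu$ belongs to $\MV_\mu(\g)$. In this situation we say that $(z,h)$ \emph{links} $\bc$ to $Z$. The generic $Q_z$-orbit of $Z$ is then $Q_z\g_hK/K$, so that $z\in\Fix(Z)$.

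\begin{lem}\label{face}
Suppose $(z',h)$ links $\bc$ to $Z$, and let $z\preceq z'$. Then $hz\in\cb^{\g\s}$ if and only if $z\in\Fix(Z)$. In this case $(z,h)$ also links $\bc$ to $Z$.
\end{lem}
\begin{proof}
As $\g_h\s$ fixes $z'$, it preserves the closed facet of $z'$. So $z$ and $(\g_h\s)^{-1}z$ lie in $\cc$. As $Q_{z'}\subseteq Q_z$, the generic $Q_z$-orbit of $Z$ is that of $\g_hK$. Hence $f_Z(z)=(\g_h\s)^{-1}z$, which proves the equivalence.

If $(z,h)$ is a chart, then $X(z,h)\supseteq X(z',h)$, so $(z,h)$ links $\bc$ to some cycle. This cycle contains $Z$, because $hQ_z\supseteq hQ_{z'}$. Both are irreducible of dimension $\delta$, so they coincide.
\end{proof}

\begin{prop}\label{forward}
Each $\bc\in\Irr X_\mu(\g)$ is linked to exactly one cycle.
\end{prop}
\begin{proof}
Let $y\in\cb^{\g\s}$, and let $O$ be the generic $Q_y$-orbit of $\bc$. Since $N(L)\subseteq Q_y$, there is $h\in M(L)$ with $hK\in O$. By \S\ref{building} (a) we can arrange that $z=h^{-1}y\in\cc$. Then $(z,h)$ is a chart, and it links $\bc$ to a cycle $Z_y$.

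Suppose $g\in P(L)$ also satisfies $gK\in O$ and $g^{-1}y\in\cc$. Write $g=xhk$ with $x\in Q_y$ and $k\in P(\co)$. Then $g^{-1}y=k^{-1}z$ lies in $\cc$, so it equals $z$, and $k\in Q_z$. Therefore $z$ and the coset
\begin{equation}\label{coset}
hQ_z=Q_yh=\{g\in P(L);\ gK\in O,\ g^{-1}y\in\cc\}
\end{equation}
are determined by $\bc$ and $y$. So every chart $(z_1,h_1)$ with $h_1z_1=y$ which links $\bc$ to a cycle links it to $Z_y$.

Let $y'\in\cb^{\g\s}$ be so close to $y$ that $y\preceq y'$, and let $(z',h')$ be a chart with $h'z'=y'$ linking $\bc$ to $Z_{y'}$. Lemma \ref{face}, applied to $(h')^{-1}y\preceq z'$, shows that $Z_y=Z_{y'}$. Thus $y\mapsto Z_y$ is locally constant on the convex set $\cb^{\g\s}$, and hence constant.
\end{proof}

\begin{prop}\label{backward}
For each $Z\in\MV_\mu(\g)$, the components linked to $Z$ form exactly one $\JJ_\g$-orbit.
\end{prop}
\begin{proof}
We have $\la(Z)\in\Lambda$, so $\Fix(Z)$ is non-empty and convex by Proposition \ref{convex}. For $z\in\Fix(Z)$, let $\Sigma_z$ be the set of components linked to $Z$ by a chart with first entry $z$. It is $\JJ_\g$-stable by \eqref{equivariant}. We claim that it is a single orbit.

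First we show that $\Sigma_z\neq\emptyset$. Choose $g\in M(L)$ with $gK$ in the generic $Q_z$-orbit of $Z$. Then $\pi(g^{-1}z)=\s z$. After multiplying $g$ on the right by an element of $M(\co)$, we have $g\s z=z$. So $g$ is basic by \S\ref{building} (c). Moreover $\eta(g)=\eta(t^{\la(Z)})$, whence $\kappa_M(g)=\kappa_M(\g)$. Therefore $g=\g_h$ for some $h\in M(L)$, and $(z,h)$ is a chart. The set $Z\cap R(z,h)$ is dense in $Z$, so by Lemma \ref{bound} it is a component of $R(z,h)$. By Proposition \ref{transfer} (2), it equals $\Theta_{z,h}(D)$ for some $D\in\Irr X(z,h)$ of dimension $\delta-\pair{2\rho,\nu}$. The closure $\bc$ of $D$ in $X_\mu(\g)$ is a component by (II), and $(z,h)$ links it to $Z$.

Now suppose $(z,h')$ links $\bc'$ to $Z$. Both $\g_hK$ and $\g_{h'}K$ lie in the generic $Q_z$-orbit of $Z$, so $\eta(\g_{h'})=\eta(\g_h)$. As $\g_{h'}\g_h^{-1}=(\g_{h'}\s)(\g_h\s)^{-1}$ fixes $z$, we get $\g_{h'}\in Q_z\g_h$. By Proposition \ref{transfer} (1), this means that $h'Q_z=jhQ_z$ for some $j\in\JJ_\g$. By \eqref{equivariant}, the chart $(z,h)$ links $j^{-1}\bc'$ to $Z$. Proposition \ref{transfer} (2) then gives $j^{-1}\bc'\in\JJ_\g\bc$. The claim follows.

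If $z'\in\Fix(Z)$ is close to $z$, then $z\preceq z'$, and Lemma \ref{face} gives $\Sigma_{z'}\subseteq\Sigma_z$. As both are orbits, they are equal. Thus $z\mapsto\Sigma_z$ is locally constant on the convex set $\Fix(Z)$, and hence constant. Every component linked to $Z$ lies in some $\Sigma_z$, so we are done.
\end{proof}

\subsection{}
We can now state Theorem \ref{main} in its precise form.

\begin{cor}\label{final}
For $\bc\in\Irr X_\mu(\g)$ and $y\in\cb^{\g\s}$, let $\bc_y$ be the intersection of $\bc$ with its generic $Q_y$-orbit. Let $Z(\bc)$ be the closure in $\Gr_\mu$ of
$$\{g^{-1}\g\s(g)K;\ g\in P(L),\ gK\in\bc_y,\ g^{-1}y\in\cc\}.$$
Then $Z(\bc)$ does not depend on $y$, and $\bc\mapsto Z(\bc)$ induces a bijection
$$\JJ_\g\backslash\Irr X_\mu(\g)\overset\sim\longrightarrow\MV_\mu(\g).$$
Consequently $|\JJ_\g\backslash\Irr X_\mu(\g)|=\dim V_\mu(\la_G(\g))$.
\end{cor}
\begin{proof}
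By \eqref{coset} and Proposition \ref{forward}, the set $Z(\bc)$ is the unique cycle linked to $\bc$. By Proposition \ref{backward}, the fiber of $\bc\mapsto Z(\bc)$ over each element of $\MV_\mu(\g)$ is one $\JJ_\g$-orbit. The numerical identity follows from (I).
\end{proof}

\begin{rmk}
The dimension statement in (II) is needed only to exclude components of smaller dimension. Indeed, for fixed $y$ the sets $X(z,h)$ with $hz=y$ cover $X_\mu(\g)$, so Proposition \ref{transfer} and Lemma \ref{bound} already give $\dim X_\mu(\g)\le\delta-\pair{2\rho,\nu}$. With this bound in place of (II), the same proof matches $\MV_\mu(\g)$ with the orbits of components of dimension $\delta-\pair{2\rho,\nu}$.
\end{rmk}

\end{document}
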